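\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ol}{\overline}

\begin{document}

\title{A dimension count forcing the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore and Zanello proved that, in characteristic zero, a codimension 3
artinian Gorenstein algebra of socle degree $e$ has the Weak Lefschetz
Property if its ideal contains a quadric, or if $h_s\le 3s-1$ for some
$3\le s\le \frac e2-1$. We give one short, self-contained proof of both
statements, by counting the multiples of a generic linear form in a vector
space of ternary forms. The main step is valid for level algebras, and it
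also leads to their determination of the largest socle degree that forces
the Weak Lefschetz Property.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of a graded artinian algebra records only the dimensions
of its components, yet it sometimes determines the ranks of the multiplication
maps between them. In particular, it may force the Weak Lefschetz Property
(WLP). The best known problem of this kind is the following.

\medskip

\noindent{\bf Question:} {\em In characteristic zero, which Hilbert functions
force the WLP on codimension 3 artinian Gorenstein algebras? Do all of them?}

\medskip

Complete intersections of codimension 3 have the WLP, as Harima, Migliore,
Nagel and Watanabe \cite{HMNW} deduced from the Grauert--M\"ulich theorem.
Migliore and Zanello proved the WLP for Gorenstein algebras of initial degree 2
\cite[Corollary 3.2]{MZ}, and for those of socle degree $e$ satisfying
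$h_s\le 3s-1$ for some $3\le s\le\frac e2-1$ \cite[Theorem 3.6]{MZ}. Ragusa and
Zappal\`a \cite{RZ} obtained other sufficient conditions from the
Buchsbaum--Eisenbud structure theorem. Boij, Migliore, Mir\'o-Roig, Nagel and
Zanello \cite{BMMNZ} reduced the general problem to compressed algebras of odd
socle degree, and settled the case $(1,3,6,6,3,1)$. Recently Javadekar
\cite{Ja}, following the strategy of \cite{MZ}, gave an elementary proof of the
WLP when the Hilbert function attains its maximum at least three times. This
overlaps with the two results of \cite{MZ}, but contains neither.

The purpose of this note is to give a simpler proof of those two results. The
original proofs use the theorems of Macaulay, Gotzmann, Green and Davis, the
description of codimension 3 Gorenstein Hilbert functions, a theorem of
Iarrobino and Kanev, and a proposition of \cite{MNZ} which rests on
\cite{HMNW}. They are divided into cases according to the shape of the Hilbert
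function and the parity of $e$. The proof below quotes none of these results
and makes neither division. Besides linear algebra and Gorenstein duality, it
needs only unique factorization and the fact that plane curves with no common
component meet in finitely many points.

We keep two ideas from \cite{MZ}: slow growth modulo a general linear form
produces a common factor, and a common factor of degree 2 should be adjoined to
the ideal. We also use the familiar device of differentiating with respect to
the coefficients of a generic linear form. It appears in Green's treatment of a
theorem of Strano \cite{Gr2} and in the work of Fl\o ystad \cite{Fl} and
Fl\o ystad and Stillman \cite{FS} on common factors; compare also the Socle
Lemma of Huneke and Ulrich \cite{HU}. No novelty is claimed for these tools,
which are proved in Section 2 in the form we need. The simplification comes
from the way they are combined. We follow a single element of the kernel of the
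multiplication map, and never have to compute the Hilbert function of the
algebra.

Section 3 contains this argument, Proposition \ref{level}, and deduces the main
result, Theorem \ref{main}. In Section 4 we recover the remaining principal
result of \cite{MZ}, on level algebras of small socle degree.

\section{Background and preliminary lemmas}

Let $k$ be a field of characteristic zero, and let $A=\bigoplus_{i=0}^eA_i$ be
a standard graded artinian $k$-algebra with $A_e\neq0$. We write
$h_i=\dim A_i$, and call $h_1$ the {\em codimension} and $e$ the {\em socle
degree}. The algebra has the {\em WLP} if multiplication by a general linear
form $A_i\to A_{i+1}$ has maximal rank for every $i$. It is {\em level} if its
socle is $A_e$. In that case a nonzero element of $A_i$ has a nonzero multiple
in $A_j$ whenever $i\le j\le e$. It is {\em Gorenstein} if moreover $h_e=1$,
and then the pairings $A_i\times A_{e-i}\to A_e$ are perfect.

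In three variables we work with a generic linear form. Let $a,b$ be
indeterminates, and put
\[
K=k(a,b),\qquad R=K[x,y,z],\qquad S=K[x,y],\qquad L=z+ax+by.
\]
A bar denotes the image in $R/(L)=S$. Extending scalars from $k$ to $K$ changes
neither the Hilbert function of a quotient of $k[x,y,z]$ nor the property of
being level. If multiplication by $L$ has maximal rank in some degree, then so
does multiplication by a general linear form over $k$, since a nonzero minor in
$k[a,b]$ does not vanish at every point of $k^2$. Dimensions of subspaces of
$R$ and $S$ are taken over $K$.

\begin{definition}
A subspace of $R_t$ is {\em defined over $k$} if it is spanned by forms in
$k[x,y,z]$. A subspace of $S_t$ of dimension $n\ge1$ is {\em principal} if it
equals $fS_{n-1}$ for some form $f$.
\end{definition}

The first two lemmas are the standard passage from slow growth to a common
factor (cf.\ \cite{MZ,Ja}).

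\begin{lemma}\label{growth}
Let $0\neq V\subseteq S_{t-1}$ and $U\subseteq S_t$ be subspaces with
$S_1V\subseteq U$. Then $\dim U\ge\dim V+1$, and if equality holds then $U$ is
principal.
\end{lemma}

\begin{proof}
Let $v=\dim V$. Choose $0\ne f\in V$ in which the factor $x$ has the least
multiplicity. Then $yf\notin xV$, so $\dim(xV+yV)\ge v+1$.

If $\dim U=v+1$ then $U=xV+yV$, and it suffices to show that $V$ is principal.
This is clear for $v=1$. For $v>1$, the space $xV\cap yV$ has dimension $v-1$.
Write it as $xyV'$. Then $S_1V'\subseteq V$ and $\dim V=\dim V'+1$, so $V$ is
principal by induction on $v$.
\end{proof}

\begin{lemma}\label{lift}
Let $W\subseteq R_t$ be defined over $k$, and suppose that $\ol W$ is principal
of dimension $n$. Let $G\in k[x,y,z]$ be the GCD of $W$, and write $W=GW'$.
Then $\ol{W'}=S_{n-1}$. In particular $\deg G=t-n+1$.
\end{lemma}

\begin{proof}
The space $W'$ is spanned by relatively prime forms in $k[x,y,z]$. Over an
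algebraic closure of $K$, these have finitely many common zeros in
$\mathbb P^2$, all with coordinates algebraic over $k$. None of them lies on
the line $L=0$, because $1,a,b$ are linearly independent over the algebraic
closure of $k$. Hence $\ol{W'}$ has no common factor of positive degree.
Comparing GCDs in $\ol G\,\ol{W'}=\ol W=fS_{n-1}$, we see that $\ol G$ is a
nonzero scalar multiple of $f$, and the result follows.
\end{proof}

The next result is our only estimate. Part (1) is Green's restriction theorem
\cite{Gr1} in three variables, and part (2) is close in spirit to the common
factor theorems of \cite{Fl,FS}.

\begin{proposition}\label{count}
Let $W\subseteq R_t$ be defined over $k$, and let $n\geq 1$ be an integer with
$\dim\ol W\le n$. Then:
\begin{enumerate}
\item $\dim (W\cap(L))\le\binom n2$.
\item If $\ol W$ is not principal, then $\dim (W\cap(L))\le\binom{n-1}2$.
\end{enumerate}
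\end{proposition}

\begin{proof}
For $0\le j\le t$, put
\[
V_j=\{\ol u \mid u\in R_{t-j},\ L^ju\in W\}\subseteq S_{t-j}.
\]
Then $V_0=\ol W$ and $V_j\cong (W\cap(L^j))/(W\cap(L^{j+1}))$, so
\[
\dim(W\cap(L))=\dim V_1+\dots+\dim V_t .
\]
Since $W$ is spanned by forms not involving $a$ or $b$, it is closed under
$\partial/\partial a$ and $\partial/\partial b$. Thus if $L^ju\in W$ and
$j\ge1$, then $W$ also contains
\[
L^{j-1}\Bigl(jxu+L\frac{\partial u}{\partial a}\Bigr)
\qquad\text{and}\qquad
L^{j-1}\Bigl(jyu+L\frac{\partial u}{\partial b}\Bigr).
\]
As $j\ne0$ in $k$, this shows that $S_1V_j\subseteq V_{j-1}$. By Lemma
\ref{growth}, the numbers $\dim V_0,\dim V_1,\dots$ decrease strictly as long
as they are positive, and stay zero once they vanish. The sum above is
therefore at most $(n-1)+\dots+1$. If $V_0$ is not principal, the same lemma
gives $V_1=0$ or $\dim V_1\le n-2$, and the sum is at most $(n-2)+\dots+1$.
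\end{proof}

\section{Level and Gorenstein algebras of codimension 3}

We first prove a maximal rank statement in a single degree, for level algebras
of any type.

\begin{proposition}\label{level}
Let $A=k[x,y,z]/I$ be an artinian level algebra of socle degree $e$, and let
$m$ be an integer with $1\le m\le \frac e2$. Assume that $I_2\ne0$, or that
$h_s\le3s-1$ for some $3\le s\le m-1$. Then multiplication by a general linear
form $A_m\to A_{m+1}$ has maximal rank.
\end{proposition}

\begin{proof}
Extend scalars to $K$, so that $I\subseteq R$ and each $I_t$ is defined over
$k$. Put $n_t=\dim\ol{I_t}$. Suppose that $\times L:A_m\to A_{m+1}$ is neither
surjective nor injective. Then $n_{m+1}\le m+1$, and there is a form
\[
g\in R_m \quad\text{with}\quad g\notin I,\quad Lg\in I.
\]

\medskip

\noindent\underline{\it Step 1}: {\em If $t\in\{m,m+1\}$ and $\ol{I_t}$ is
principal, then the GCD of $I_t$ does not divide $g$.}

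Call this GCD $G$, and put $d=n_t-1$. For both values of $t$ we have $d\le m$.
By Lemma \ref{lift}, $I_t=GW'$ with $R_d=W'+LR_{d-1}$. If $G$ divides $g$, then
$gW'\subseteq I$. Since also $gL\in I$, we get $gR_d\subseteq I$. This is
impossible, because $A$ is level, $g\notin I$ and $m+d\le 2m\le e$.

It follows that
\begin{equation}\label{notprincipal}
\ol{I_{m+1}}\ \text{ is not principal.}
\end{equation}
Indeed, otherwise the GCD of $I_{m+1}$ would be prime to $L$ and would divide
$Lg$, so it would divide $g$.

\medskip

\noindent\underline{\it Step 2}: {\em There is a nonzero quadric
$Q\in k[x,y,z]$, not dividing $g$, such that
$\ol QS_{m-1}\subseteq\ol{I_{m+1}}$.}

If $I_2\neq0$, any nonzero quadric of $I$ with coefficients in $k$ will do. So
assume that $h_s\le 3s-1$, with $3\le s\le m-1$. If $n_s\le s-2$, then
Proposition \ref{count}(1), applied to $I_s$, gives
\[
h_s\ge\binom{s+2}2-(s-2)-\binom{s-2}2=3s .
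\]
Hence $n_s\ge s-1$, and then $n_{m-1}\ge m-2>0$ by Lemma \ref{growth}. That
lemma and (\ref{notprincipal}) now give
\[
m-1\ \le\ n_{m-1}+1\ \le\ n_m\ \le\ n_{m+1}-2\ \le\ m-1 .
\]
Equality holds throughout, so $\ol{I_m}$ is principal of dimension $m-1$, again
by Lemma \ref{growth}. By Lemma \ref{lift}, the GCD of $I_m$ is a quadric $Q$
with $\ol{I_m}=\ol QS_{m-2}$. Thus $\ol QS_{m-1}\subseteq\ol{I_{m+1}}$, and $Q$
does not divide $g$ by Step 1.

\medskip

\noindent\underline{\it Step 3}: {\em The count.}

The space $W=I_{m+1}+QR_{m-1}$ is defined over $k$. By Step 2 we have
$\ol W=\ol{I_{m+1}}$, which has dimension at most $m+1$ and is not principal.
Proposition \ref{count}(2) yields
\[
\dim(W\cap(L))\le\binom m2=\dim R_{m-2}.
\]
But $W\cap(L)$ contains both $LQR_{m-2}$ and $Lg$, and $Lg\notin LQR_{m-2}$
since $Q$ does not divide $g$. This is a contradiction.
\end{proof}

For Gorenstein algebras one degree is enough, and we obtain Corollary 3.2 and
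Theorem 3.6 of \cite{MZ} together.

\begin{theorem}[Migliore--Zanello]\label{main}
Let $A=k[x,y,z]/I$ be an artinian Gorenstein algebra of socle degree $e$.
Assume one of the following:
\begin{itemize}
\item $I$ has initial degree at most $2$;
\item $h_s\le3s-1$ for some integer $s$ with $3\le s\le\frac e2-1$.
\end{itemize}
Then $A$ has the WLP.
\end{theorem}

\begin{proof}
The case $e\le1$ is trivial, so let $m=\lfloor e/2\rfloor\ge1$. Write
$\phi_i:A_i\to A_{i+1}$ for multiplication by a general linear form $\ell$.
Under the perfect pairings, $\phi_i$ is the transpose of $\phi_{e-1-i}$. Also,
if one $\phi_i$ is surjective then so are all later ones, because $A/\ell A$ is
standard graded.

By Proposition \ref{level}, $\phi_m$ is surjective or injective. In the second
case $\phi_{e-1-m}$ is surjective, and $e-1-m\le m$. So in both cases $\phi_i$
is surjective for all $i\ge m$. For $i<m$ we have $e-1-i\ge m$, and therefore
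$\phi_i$ is injective.
\end{proof}

\begin{remark}
Apart from $k$ being infinite, the hypothesis on the characteristic was used
only in Proposition \ref{count}, to divide by positive integers
$j\le t\le m+1$. Hence Theorem \ref{main} also holds over any infinite field of
characteristic $p>\lfloor e/2\rfloor+1$.

This bound is sharp for every $p$. In characteristic $p$, the complete
intersection $k[x,y,z]/(x^2,y^p,z^p)$ has $e=2p-1$ and $h_{p-1}=h_p$. A general
linear form satisfies $\ell^{p-1}\ne0$ and $\ell^p=0$ in it, so the WLP fails.
For $p=2$ and $p=3$ these examples appear in \cite[Remark 3.3]{MZ} and
\cite{BMMNZ}, respectively.
\end{remark}

\section{Level algebras of low socle degree}

Following \cite{MZ}, let $e(r)$ be the supremum of the integers $e$ for which
every level algebra of codimension $r$ and socle degree at most $e$ has the
WLP. The only delicate case in the computation of $e(r)$ is Proposition
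\ref{level} with $m=1$.

\begin{theorem}[{\cite[Theorem 4.4]{MZ}}]
We have $e(r)=+\infty$ for $r\le2$, $e(3)=2$, and $e(r)=1$ for $r\ge4$.
\end{theorem}

\begin{proof}
Let $\ell$ be a general linear form. Suppose first that $A=k[x,y]/I$. If
$I_{i+1}=0$, then $\times\ell:A_i\to A_{i+1}$ is injective. Otherwise $I_{i+1}$
contains a form not divisible by $\ell$, so $(A/\ell A)_{i+1}=0$ and the map is
surjective. This settles $r\le2$.

Socle degree 1 trivially forces the WLP. If $r=3$ and the socle degree is 2,
only $A_1\to A_2$ has to be considered. This map is injective if $I_2=0$, and
has maximal rank by Proposition \ref{level} if $I_2\ne0$. Thus $e(3)\ge2$, and
$e(r)\ge1$ for all $r$.

For the upper bounds we use monomial examples (cf.\ \cite[Example 7]{Za} and
\cite[Lemma 4.2]{MZ}). Consider the two level algebras whose nonzero monomials
are, respectively, the divisors of
\[
xyz,\ y^3,\ y^2z,\ yz^2,\ z^3
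\]
and, for $r\ge4$, the divisors of
\[
x_1^2,\ x_1x_2,\ x_2^2,\ x_3x_4,\ x_5^2,\ \dots,\ x_r^2 .
\]
Their Hilbert functions are $(1,3,5,5)$ and $(1,r,r)$, so the WLP would make
$\times\ell:A_{e-1}\to A_e$ surjective. The same would then hold for their
quotients $k[y,z]/(y,z)^4$ and $k[x_1,x_2]/(x_1,x_2)^3$. This is impossible,
since these have Hilbert functions $(1,2,3,4)$ and $(1,2,3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMMNZ} M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig, U.~Nagel and
F.~Zanello, {\em On the Weak Lefschetz Property for artinian Gorenstein
algebras of codimension three}, J. Algebra {\bf 403} (2014), 48--68.

\bibitem{Fl} G.~Fl\o ystad, {\em A property deducible from the generic initial
ideal}, arXiv:alg-geom/9708020.

\bibitem{FS} G.~Fl\o ystad and M.~Stillman, {\em Geometric properties derived
from generic initial spaces}, arXiv:0710.3271.

\bibitem{Gr1} M.~Green, {\em Restrictions of linear series to hyperplanes, and
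some results of Macaulay and Gotzmann}, in: Algebraic curves and projective
geometry, Lecture Notes in Math. {\bf 1389}, Springer, 1989, 76--86.

\bibitem{Gr2} M.~Green, {\em Generic initial ideals}, in: Six lectures on
commutative algebra, Progr. Math. {\bf 166}, Birkh\"auser, 1998, 119--186.

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe, {\em The Weak
and Strong Lefschetz properties for artinian $K$-algebras}, J. Algebra
{\bf 262} (2003), 99--126.

\bibitem{HU} C.~Huneke and B.~Ulrich, {\em General hyperplane sections of
algebraic varieties}, J. Algebraic Geom. {\bf 2} (1993), 487--505.

\bibitem{Ja} O.~Javadekar, {\em On the weak Lefschetz property of Artinian
Gorenstein algebras of codimension three in arbitrary characteristic},
arXiv:2608.27232.

\bibitem{MNZ} J.~Migliore, U.~Nagel and F.~Zanello, {\em A characterization of
Gorenstein Hilbert functions in codimension four with small initial degree},
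Math. Res. Lett. {\bf 15} (2008), 331--349.

\bibitem{MZ} J.~Migliore and F.~Zanello, {\em The strength of the Weak
Lefschetz Property}, Illinois J. Math. {\bf 52} (2008), 1417--1433;
arXiv:0803.3413.

\bibitem{RZ} A.~Ragusa and G.~Zappal\`a, {\em On the Weak-Lefschetz property
for Artinian Gorenstein algebras}, arXiv:1112.1498.

\bibitem{Za} F.~Zanello, {\em A non-unimodal codimension 3 level $h$-vector},
J. Algebra {\bf 305} (2006), 949--956.

\end{thebibliography}

\end{document}
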